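# Exponential convergence of the East model by a one-step norm inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancrini, Martinelli, Schonmann and Toninelli proved that the East model converges exponentially fast to equilibrium from every configuration with no permanently blocked site, and from every non-trivial Bernoulli measure. They proved analogous results on the binary tree. Their proof conditions on the trajectory of a "distinguished zero". We replace that construction by one inequality for a single step of the dynamics, which follows from the definition of the spectral gap, Jensen's inequality and the triangle inequality. The same argument covers the line and the tree. An appendix proves that the gap is positive, so nothing is quoted beyond the construction of the process.

## 1. Introduction

### Setting

Fix $0<p<1$, $q=1-p$ and an integer $k\ge1$. Let $T$ be the rooted tree in which every vertex has $k$ children, and let $\mu$ be the Bernoulli($p$) product measure on $\{0,1\}^T$. A site with spin $0$ is *empty*, and one with spin $1$ is *occupied*. A function is *local* if it depends on finitely many spins. For $A\subseteq T$, let $\mu_A g$ be the average of $g$ over the spins in $A$, the other spins being fixed. Write $\mu_y=\mu_{\{y\}}$.

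Let $c_y$ be the indicator that all children of $y$ are empty. We study the semigroup $P_t$ with generator
$$L=\sum_{y\in T}c_y(\mu_y-I).$$

For $k=2$ this is the AD model of [4]. For $k=1$ we have $T=\{1,2,\dots\}$ and $c_y(\omega)=1-\omega_{y+1}$, which is the **East model**. This covers the East model on $\mathbb Z$: after a translation, a local function depends only on positive sites, and these evolve autonomously.

The spectral gap $\gamma$ is the largest constant such that
$$\gamma\operatorname{Var}_\mu(g)\le\sum_y\mu\big(c_y\,(g-\mu_yg)^2\big)\qquad\text{for all local }g.\tag{1}$$
It is positive when $kp<1$, and so always for the East model (see the appendix).

The *cluster* $\mathcal C_y(\eta)$ is the set of sites reachable from $y$ by a descending path of occupied sites. It is empty if $\eta_y=0$. For the East model, all clusters are finite exactly when $\eta$ has infinitely many zeros to the right of the origin.

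**Theorem 1** (Cancrini–Martinelli–Schonmann–Toninelli). *Suppose $\gamma>0$.*

*(a) Let $0<m<\gamma$. For every local $f$ there is $C_f<\infty$ such that, for every $\eta$ whose clusters are all finite, there is $t_0(\eta,f)<\infty$ with*
$$|P_tf(\eta)-\mu(f)|\le C_fe^{-mt}\qquad\text{for all }t\ge t_0(\eta,f).$$

*(b) Let $\nu$ be the Bernoulli($p'$) product measure, with $0\le p'<1/k$. There is $m>0$, and for every local $f$ there is $C_f<\infty$, such that*
$$\int|P_tf(\eta)-\mu(f)|\,d\nu(\eta)\le C_fe^{-mt}\qquad\text{for all }t\ge0.$$
*With the same $m$ and $C_f$, the conclusion of (a) holds for $\nu$-almost every $\eta$.*

For $k=1$ this is Theorems 3.1 and 3.2 of [4]. For $k=2$ it is Theorems 4.2 and 4.3.

### Previous work

Positivity of the gap is due to Aldous and Diaconis [1] for the East model (see also [3]), and to Martinelli and Toninelli [12] on trees. In [4] it is quoted for the East model and assumed for the tree.

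The difficulty in Theorem 1 is to pass from (1) to a fixed initial configuration. The gap controls a finite region as long as its boundary is empty, but the boundary does not stay empty. The proof in [4] handles this in four steps.

1. It builds the process from Poisson clocks and defines the random trajectory of a *distinguished zero* (Definition 3.4).
2. It invokes a pathwise version of a lemma of [1]: given that trajectory, equilibrium behind the zero is preserved (Lemma 3.5).
3. It identifies the conditioned process as a concatenation of chains on growing intervals (Remark 3.7).
4. It iterates a variance estimate over the jump times of the trajectory.

On the tree the construction is redone for a random set of zeros (Definition 4.6, the seven-part Claim 4.7, and Lemma 4.8).

To my knowledge this has remained the simplest proof. The survey [6, §8], Blondel's extension [2] and the monograph [8, §7.2.2] all use the distinguished zero. Marêché [11] proves exponential convergence for the East model on $\mathbb Z^d$ by a longer argument. Other recent methods need small $p$ [9], a permanently empty boundary [5], or added noise [7].

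### What is new

The contribution is the proof, specifically the seminorm $\|\cdot\|_*$ and inequality (4) below. We measure a function by its largest $L^2$ norm over all regions with empty boundary. Updates inside a region contract its norm. An update outside it is controlled by other norms of the same family.

This replaces all four steps above, and their tree versions, by a deterministic estimate on one operator. There is no trajectory to condition on, no conditional law to identify and no induction over jump times.

One elementary observation is shared with the distinguished zero, and I credit it to [1]: a boundary zero can be updated only when the sites just beyond it are empty.

### Two preliminaries

A *region* is a finite set $V\subset T$ that contains the root and the parent of each of its other vertices. Its boundary $\partial V$ is the set of sites outside $V$ whose parent is in $V$. **For the East model, $V=\{1,\dots,x\}$ and $\partial V=\{x+1\}$.** A site outside a region has no child inside it, so
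$$\text{if }y\notin V,\text{ then }c_y\text{ does not depend on the spins in }V.\tag{2}$$

The only result we quote is the standard approximation of a finite-range spin system by finite ones [10, Chapter I, Theorem 3.9 and Corollary 3.14]. With $L_B=\sum_{y\in B}c_y(\mu_y-I)$, every local $f$ and every $t\ge0$ satisfy
$$e^{tL_B}f\to P_tf\quad\text{uniformly as the region }B\text{ increases to }T.\tag{3}$$

## 2. The contraction

Write $\mu(\eta_\Lambda)$ for the $\mu$-probability of agreeing with $\eta$ on $\Lambda$.

**Proposition 2.** *Let $\Lambda$ be a region, let $f$ depend only on the spins in $\Lambda$, and let $\eta=0$ on $\partial\Lambda$. Then for all $t\ge0$,*
$$|P_tf(\eta)-\mu(f)|\le\mu(\eta_\Lambda)^{-1/2}\operatorname{Var}_\mu(f)^{1/2}\,e^{-\gamma t}.$$

*Proof.* Assume $\mu(f)=0$ and fix a region $B\supseteq\Lambda$. Put
$$K_y=I-c_y(I-\mu_y),\qquad K=\sum_{y\in B}K_y,$$
so that $L_B=K-|B|I$. For $y\in\Lambda$ we have $\mu_\Lambda K_y=\mu_\Lambda$, because $c_y$ does not depend on the spin at $y$. For $y\notin\Lambda$ we have $\mu_\Lambda K_y=K_y\mu_\Lambda$, by (2). Hence $\mu_\Lambda K^jf=0$ for all $j\ge0$.

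Call a pair $(V,\omega)$ *admissible* if $V$ is a region, $\Lambda\subseteq V\subseteq B$, and the configuration $\omega$ is $0$ on $\partial V$. For local $g$ define the seminorms
$$\|g\|_{V,\omega}=\big[\mu_V(g^2)(\omega)\big]^{1/2},\qquad\|g\|_*=\sup_{(V,\omega)\text{ admissible}}\|g\|_{V,\omega}.$$
We claim that
$$\boxed{\ \|Kg\|_*\le(|B|-\gamma)\,\|g\|_*\quad\text{whenever }\mu_\Lambda g=0.\ }\tag{4}$$

Fix an admissible $(V,\omega)$ and freeze the spins outside $V$ at their values in $\omega$. Then $\|\cdot\|_{V,\omega}$ is the norm of $L^2(\{0,1\}^V,\mu_V)$.

*Updates inside $V$.* On this space each $K_y$ with $y\in V$ is an orthogonal projection that fixes constants. So $\sum_{y\in V}K_y$ is self-adjoint and non-negative, and it preserves the functions of mean zero. For such a function $h$,
$$\Big\langle h,\sum_{y\in V}K_yh\Big\rangle=|V|\,\mu_V(h^2)-\sum_{y\in V}\mu_V\big(c_y(h-\mu_yh)^2\big)\le(|V|-\gamma)\,\mu_V(h^2).$$
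The inequality follows from (1), since emptying $\partial V$ can only increase each $c_y$. Now $\mu_Vg=\mu_V\mu_\Lambda g=0$, so
$$\Big\|\sum_{y\in V}K_yg\Big\|_{V,\omega}\le(|V|-\gamma)\,\|g\|_*.\tag{5}$$

*Updates outside $V$.* Let $y\in B\setminus V$. We show that
$$\|K_yg\|_{V,\omega}\le\|g\|_*.\tag{6}$$
By (2), $c_y$ equals the constant $c_y(\omega)$. If this constant is $0$, then $\|K_yg\|_{V,\omega}=\|g\|_{V,\omega}$ and we are done. If it is $1$, Jensen's inequality gives
$$\|K_yg\|_{V,\omega}^2=\mu_V\big((\mu_yg)^2\big)(\omega)\le\mu_{V\cup\{y\}}(g^2)(\omega).$$
There are two cases.

- If $y\in\partial V$, the right side is $\|g\|^2_{V\cup\{y\},\omega}$. The pair $(V\cup\{y\},\omega)$ is admissible, because $c_y(\omega)=1$ says that the children of $y$ are empty.
- If $y\notin\partial V$, the right side is $q\|g\|^2_{V,\omega^0}+p\|g\|^2_{V,\omega^1}$, where $\omega^i$ is $\omega$ with the spin at $y$ set to $i$. Both pairs $(V,\omega^i)$ are admissible.

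This proves (6). By the triangle inequality, (5) and the $|B|-|V|$ bounds (6) add up to (4).

Apply (4) repeatedly in the exponential series:
$$\|e^{tL_B}f\|_*\le e^{-t|B|}\sum_{j\ge0}\frac{t^j(|B|-\gamma)^j}{j!}\,\|f\|_*=e^{-\gamma t}\|f\|_*.$$
Here $\|f\|_*^2=\mu(f^2)$, because $f$ depends only on the spins in $\Lambda$. Since $(\Lambda,\eta)$ is admissible,
$$\mu(\eta_\Lambda)\,\big(e^{tL_B}f(\eta)\big)^2\le\|e^{tL_B}f\|_{\Lambda,\eta}^2\le e^{-2\gamma t}\mu(f^2).$$
Let $B$ increase to $T$ and use (3). ∎

## 3. Proof of Theorem 1

Choose a region $\Lambda_0$ containing the sites on which $f$ depends. For $\eta$ with finite clusters, put
$$\Lambda=\Lambda_0\cup\bigcup_{y\in\partial\Lambda_0}\mathcal C_y(\eta),\qquad R(\eta)=|\Lambda\setminus\Lambda_0|.$$
For the East model, $R$ is the length of the run of ones following $\Lambda_0$.

The set $\Lambda$ is a region, $\eta=0$ on $\partial\Lambda$, and $\mu(\eta_\Lambda)\ge(p\wedge q)^{|\Lambda_0|}p^{R(\eta)}$. Proposition 2 gives
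$$|P_tf(\eta)-\mu(f)|\le A_f\,p^{-R(\eta)/2}e^{-\gamma t},\qquad A_f=(p\wedge q)^{-|\Lambda_0|/2}\|f-\mu(f)\|_\infty.\tag{7}$$

**(a)** Take $C_f=A_f$ and $t_0=R(\eta)\log(1/p)/\big(2(\gamma-m)\big)$.

**(b)** Under $\nu$ the cluster size has an exponential moment: $\nu(s^{|\mathcal C_y|})<\infty$ for some $s>1$ depending only on $k$ and $p'$. For the East model the size is geometric, and any $s>1$ with $p's<1$ works.

For general $k$, use $kp'<1$ to choose $a>1$ with $1-p'+p'a^k<a$. Then choose $s>1$ with $1-p'+p'sa^k\le a$. Let $G_j$ be the generating function, evaluated at $s$, of the number of sites in the first $j$ generations of the cluster. Then $G_0=1$ and $G_{j+1}=1-p'+p'sG_j^k$. So $G_j\le a$ for all $j$, and monotone convergence gives the moment bound.

In particular, all clusters are almost surely finite. Also $\nu(s^R)<\infty$, because $R$ is a sum of $|\partial\Lambda_0|$ independent cluster sizes.

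Choose $\theta\in(0,1)$ with $p^{-\theta/2}\le s$. The left side of (7) is also at most $A_f$, and $\min(1,u)\le u^\theta$ for $u\ge0$. Therefore
$$\int|P_tf-\mu(f)|\,d\nu\le A_f\int\big(p^{-R/2}e^{-\gamma t}\big)^\theta d\nu\le A_f\,\nu(s^R)\,e^{-\theta\gamma t}.$$
Take $m=\theta\gamma$, which does not depend on $f$, and $C_f=A_f\,\nu(s^R)$. The almost sure statement follows from (a), since $m<\gamma$ and $C_f\ge A_f$. ∎

**Remark.** No rate is lost relative to [4], whose proof of (a) takes $m=\gamma/2$. For the East model with $p'<\sqrt p$, integrating (7) directly gives the averaged bound in (b) with $m=\gamma$.

## Appendix. Positivity of the gap

This known fact is an input to [4] and is not proved there. I include a proof only to make the paper self-contained. It is the long-range constraint argument of Martinelli and Toninelli [12], with their variance decomposition written in an orthonormal basis.

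**Proposition 3** ([1], [12]). *If $kp<1$, then $\gamma>0$.*

*Proof.* Choose $\ell\ge1$ with $(\ell+1)(kp)^\ell\le1/4$. Write $\nabla_x=I-\mu_x$, and let $\|\cdot\|_2$ be the norm of $L^2(\mu)$. Let $E_{x,j}$ average over the descendants of $x$ that lie more than $j$ generations below $x$. For local $g$ define the finite sums
$$W_j=\sum_x\|E_{x,j}\nabla_xg\|_2^2.$$

*Step 1: $\operatorname{Var}_\mu(g)\le W_0$ and $W_\ell\le(\ell+1)W_0$.*

Expand $g=\sum_S\hat g_S\chi_S$ in the orthonormal functions $\chi_S=\prod_{y\in S}\big((\omega_y-p)/\sqrt{pq}\big)$, with $S$ finite. Then $W_j=\sum_Sn_j(S)\hat g_S^2$, where $n_j(S)$ counts the $x\in S$ that have no descendant in $S$ more than $j$ generations below them.

If $S\neq\emptyset$, then $n_0(S)\ge1$, which gives the first inequality. Now suppose $x$ is counted by $n_\ell(S)$, and let $z$ be a deepest element of $S$ among $x$ and its descendants. Then $z$ is counted by $n_0(S)$, and $x$ is either $z$ or one of its $\ell$ nearest ancestors. So $n_\ell(S)\le(\ell+1)n_0(S)$, which gives the second.

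*Step 2: a Poincaré inequality with a weaker constraint.*

Let $b_x$ be the indicator that some descending path of $\ell$ occupied sites starts at a child of $x$. It depends only on the $\ell$ generations below $x$, and $E_{x,0}b_x=\mu(b_x)\le(kp)^\ell$. We have
$$E_{x,0}\nabla_xg=E_{x,0}\big((1-b_x)\nabla_xg\big)+E_{x,0}\big(b_x\,E_{x,\ell}\nabla_xg\big).$$
Apply Jensen's inequality to the first term and Cauchy–Schwarz to the second, then sum over $x$:
$$W_0\le2\sum_x\|(1-b_x)\nabla_xg\|_2^2+2(kp)^\ell W_\ell.$$
By Step 1 the last term is at most $W_0/2$. Hence
$$\operatorname{Var}_\mu(g)\le W_0\le4\sum_x\|(1-b_x)\nabla_xg\|_2^2.\tag{8}$$

*Step 3: comparison with the true constraint.*

Let $U_x$ consist of $x$ and its descendants fewer than $\ell$ generations below it. We claim that, for some $C=C(k,p,\ell)$,
$$\|(1-b_x)\nabla_xg\|_2^2\le C\sum_{y\in U_x}\|c_y\nabla_yg\|_2^2.\tag{9}$$
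Condition on all spins other than those at $x$ and in the $\ell$ generations below it. The two sides become non-negative quadratic forms on a finite-dimensional space, and these forms depend neither on $x$ nor on the conditioning. It therefore suffices to show that the left form vanishes whenever the right one does.

If the right form vanishes, then $g$ is unchanged by every *legal flip*, meaning a flip at a site $y\in U_x$ with $c_y=1$. If $b_x(\omega)=0$, the clusters of the children of $x$ lie in $U_x$. Empty them from the deepest site upwards, flip $x$, and refill them in the reverse order. All these flips are legal, and their net effect is to flip $x$ alone. So $\nabla_xg(\omega)=0$, which proves (9).

Each site belongs to at most $\ell$ of the sets $U_x$. Thus (8) and (9) give $\gamma\ge1/(4C\ell)$. ∎
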